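\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts}
\usepackage{latexsym}
\usepackage{amssymb}

\newtheorem{thm}{\sc theorem}
\newtheorem{dfn}[thm]{\sc definition}
\newtheorem{lem}[thm]{\sc lemma}
\newtheorem{cor}[thm]{\sc corollary}

\theoremstyle{definition}
\newtheorem{ex}[thm]{\sc Example}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Htr}{\mathrm{Htr}\,}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\op}{\mathrm{op}}

\newenvironment{pf}
{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Generic duality for algebras of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van den Bergh duality at the generic point of a noncommutative algebra is derived from polynomial growth, with no Gorenstein hypothesis. Let $Q$ be the quotient ring of a prime Goldie algebra of finite Gelfand-Kirillov dimension that has a filtration of finite type, for instance a noetherian one. Then at most one of the bimodules $\Ext^i_{Q^e}(Q,Q^e)$ is nonzero, and a nonzero one is invertible. In particular, every noetherian connected graded domain of finite global dimension has a twisted Calabi-Yau skew field of fractions, although the domain itself need not be Artin-Schelter regular.
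\end{abstract}
\maketitle

\section{Introduction}
Poincar\'e duality for an augmented ring $(U,A)$ is governed by the modules
\begin{equation}\label{dualising}
\Ext^\bullet_U(A,U).
\end{equation}
Kowalzig and Kr\"ahmer \cite{KK} showed for $\times_A$-Hopf algebras how duality arises from the cap product with a fundamental class when $A$ is a perfect $U$-module and (\ref{dualising}) is concentrated in one degree. For $U=A^e$ this recovers Van den Bergh's theorem \cite{VdB2}, in which the surviving bimodule is also required to be invertible. Both results take the shape of (\ref{dualising}) as a hypothesis.

One would like to deduce it from ordinary finiteness conditions. For Hopf algebras this is the question of Brown and Goodearl \cite{BG}, see \cite{Br}. For noetherian connected graded algebras of finite global dimension it is impossible: Rogalski and Sierra \cite{RS} found a Koszul domain of this kind that violates the Artin-Schelter condition.

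We prove that the failure always disappears at the generic point. Call a filtration $k=A_0\subset A_1\subset\ldots$ of an algebra $A$ by finite-dimensional subspaces of finite type if each $\Tor_i^{\gr A}(k,k)$ is finite-dimensional. This holds for example when $\gr A$ is left or right noetherian. Following Yekutieli and Zhang \cite{YZ}, the homological transcendence degree $\Htr Q$ of a simple artinian algebra $Q$ is the injective dimension of $Q^e$.

\begin{thm}\label{main}
Let $A$ be a prime Goldie algebra of finite Gelfand-Kirillov dimension over a field $k$ which admits a filtration of finite type. Let $Q$ be its quotient ring and put $\Omega^i:=\Ext^i_{Q^e}(Q,Q^e)$.
\begin{enumerate}
\item[1.] For all $i$, the localisation maps are isomorphisms
$$
Q\otimes_A\Ext^i_{A^e}(A,A^e)\simeq\Omega^i\simeq
\Ext^i_{A^e}(A,A^e)\otimes_AQ.
$$
\item[2.] If $\Htr Q=\infty$, then all $\Omega^i$ vanish. If $\Htr Q=d<\infty$, then there is an automorphism $\nu$ of $Q$ with
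\begin{equation}\label{rigid}
\Omega^i=0\quad\mbox{for }i\neq d,\qquad\Omega^d\simeq Q_\nu.
\end{equation}
\item[3.] If $A$ has finite projective dimension over $A^e$, then $d=\Htr Q$ is finite and $Q$ is twisted Calabi-Yau of dimension $d$. Moreover, there are natural isomorphisms
$$
H^m(A,M)\simeq H_{d-m}(A,M\otimes_QQ_\nu)
$$
for all $m$ and all $A$-$Q$-bimodules $M$.
\end{enumerate}
\end{thm}

Here $Q_\nu$ is $Q$ with the right action twisted by $\nu$. A simple artinian algebra satisfying (\ref{rigid}) is called rigid \cite{YZ}, and twisted Calabi-Yau if it is also perfect over $Q^e$. A domain of finite Gelfand-Kirillov dimension is an Ore domain, so it is prime Goldie. The base field is arbitrary, and none of $A$, $A^e$ and $Q^e$ is assumed to be noetherian.

Yekutieli and Zhang obtained rigidity from the Artin-Schelter condition or from a dualising complex over $A$. In the graded case, Van den Bergh's existence theorem for balanced dualising complexes \cite{VdB1} rests on the condition $\chi$, which includes the finite-dimensionality of each $\Ext^i_A(k,A)$. The main step below shows that the analogue of $\chi$ at the generic point needs no such input. In the following case the hypotheses on growth and on $\Htr Q$ can be omitted as well:

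\begin{cor}\label{factors}
Let $R$ be a noetherian connected graded algebra of finite global dimension, or a filtered algebra whose associated graded algebra is of this kind. Then the quotient ring of every prime factor of $R$ is rigid. If $R$ is prime, then its quotient ring is twisted Calabi-Yau.
\end{cor}

On a quantum homogeneous space, information can be transported from the generic point to the counit. This yields the condition on which Kr\"ahmer's approach to duality for such spaces is based \cite{Kr}:

\begin{cor}\label{coideal}
Let $H$ be a Hopf algebra with bijective antipode that embeds in a division algebra. Let $A\subset H$ be a right coideal subalgebra of finite Gelfand-Kirillov dimension with a filtration of finite type. If $A$ has finite injective dimension on both sides, then $\Ext^\bullet_A(k,A)$ and $\Ext^\bullet_{A^\op}(k,A)$ are one-dimensional and lie in the same degree.
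\end{cor}

No flatness of $H$ over $A$ is needed, and neither are normal elements in $\gr A$. For earlier results, which treat particular classes of Hopf algebras, see \cite{BGi} and \cite[Section~3]{Br}. A further consequence concerns Emil Artin's problem on left and right dimensions, by way of a theorem of Lauritzen and Thomsen \cite{LT}:

\begin{cor}\label{artin}
Let $A$ be a domain as in Theorem~\ref{main} with $\Htr Q<\infty$. If $Q$ is finite-dimensional on one side over a division subring, then its left and right dimensions over that subring agree.
\end{cor}

The heart of the paper is Theorem~\ref{bound}, a uniform bound for $\Tor$ over the Rees algebra of $A$. Its model is the way in which volume doubling bounds spaces of harmonic functions in the work of Colding and Minicozzi \cite{CM} and of Kleiner \cite{Kl}, and it uses a choice of scales in the manner of Gromov \cite{Gr}. The covering of a ball by boundedly many smaller balls is replaced by a classical lemma on linear maps of maximal rank. The passage from finiteness to (\ref{rigid}) is formal, and follows the pattern of Farrell's theorem for groups \cite{Fa} and of \cite[Lemma~3.2]{BZ} for Hopf algebras.

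Two points are left open. We do not know whether $\Htr Q=\infty$ can occur in Theorem~\ref{main}, nor whether the filtration of finite type can be dispensed with for homologically smooth $A$. In particular, the question of Brown and Goodearl is not settled here.

\section{Preliminaries on filtered algebras}
\subsection{Conventions}\label{conv}
Algebras are unital and associative over a field $k$, an unadorned $\otimes$ is taken over $k$, and $k$ acts centrally on all bimodules. We write $H^\bullet(A,\cdot)$ and $H_\bullet(A,\cdot)$ for Hochschild cohomology and homology. When $A\otimes A$ occurs as coefficients it carries the outer bimodule structure. The inner structure
$$
p*(a\otimes b)*q:=aq\otimes pb
$$
then makes $H^i(A,A\otimes A)=\Ext^i_{A^e}(A,A^e)$ a bimodule. The same convention applies to $A\otimes Q$ and $Q\otimes Q$. Graded modules are shifted by $M(-z)_x:=M_{x-z}$. For standard facts on Goldie rings, filtrations and growth we refer to \cite{MR}.

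\begin{dfn}
A filtration of $A$ is a chain $k=A_0\subset A_1\subset\ldots$ of finite-dimensional subspaces with union $A$ and $A_iA_j\subset A_{i+j}$. It is of finite type if each of the graded vector spaces $E_i:=\Tor_i^{\gr A}(k,k)$ is finite-dimensional.
\end{dfn}

Unless stated otherwise, $A$ and $Q$ are from now on as in Theorem~\ref{main}, and a filtration of finite type is fixed. We put $a(m):=\dim A_m$, with $a(m)=0$ for $m<0$. Since $\dim E_1<\infty$, the algebra $\gr A$ is finitely generated. So there is $m_1$ such that $V:=A_{m_1}$ satisfies $A_m\subset V^m$ for all $m$. We may therefore fix $\gamma>0$ with
\begin{equation}\label{growth}
a(m)/m^\gamma\rightarrow0\quad\mbox{as }m\rightarrow\infty.
\end{equation}

One remark will be used twice. If a $Q$-$A$-bimodule has finite length over $Q$ and the regular elements of $A$ act injectively on it, then they act bijectively, so it is a $Q$-bimodule.

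\subsection{The Rees algebra}\label{rees}
Let
$$
B:=\bigoplus_{m\ge0}A_mt^m\subset Q[t],
$$
where $t$ is central of degree one and $Q$ has degree zero. Then $B$ is free over $k[t]$, $B/tB=\gr A$ and $B/(t-1)B=A$. We call $u=u_0t^m\in B_m$ regular if $u_0$ is regular in $A$.

Take the minimal graded free resolution of $B$ over the connected graded algebra $B\otimes_{k[t]}B^\op$. Modulo $t$ it becomes the minimal resolution of $\gr A$ over $(\gr A)^e$, and applying $\cdot\otimes_{\gr A}k$ to the latter gives the minimal resolution of $k$. Hence its $i$-th term is free on $E_i$. Setting $t=1$ is exact on graded modules, so we get a resolution
\begin{equation}\label{diag}
A\otimes E_\bullet\otimes A\rightarrow A
\end{equation}
by finitely generated free bimodules. It localises to a resolution $Q\otimes E_\bullet\otimes Q$ of $Q\otimes_AQ=Q$. In particular, $H^\bullet(A,Y)=H^\bullet(Q,Y)$ for every $Q$-bimodule $Y$.

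The resolution of $B$ splits as a complex of right $B$-modules. Applying $\cdot\otimes_BQ[t]$ thus gives a resolution $B\otimes E_\bullet\otimes Q$ of $Q[t]$ by graded free $B$-$Q$-bimodules. For a graded right $B$-module $M$ we put
$$
T_i(M):=\Tor_i^B(M,Q[t])=H_i(M\otimes E_\bullet\otimes Q).
$$
This is a graded right $Q[t]$-module, and the action of $t$ is induced by its action on $M$. Choose $\ell_i$ such that $E_0,\ldots,E_{i+1}$ lie in degrees $0,\ldots,\ell_i$. The complex just displayed shows:

\begin{lem}\label{window}
A morphism $M\rightarrow N$ that is bijective in degrees $x-\ell_i,\ldots,x$ induces an isomorphism $T_i(M)_x\simeq T_i(N)_x$.
\end{lem}

\subsection{Maps of maximal rank \cite{Fl}}
The next lemma goes back to Flanders. It is closely related to Amitsur's lemma on locally linearly dependent operators \cite{Am,BS}.

\begin{lem}\label{flanders}
Let $k$ be infinite, let $X,Y$ be finite-dimensional right vector spaces over a division algebra $D$, and let $\mathcal L\subset\Hom_D(X,Y)$ be a $k$-subspace. If $f\in\mathcal L$ has maximal rank, then $g(\ker f)\subset\im f$ for all $g\in\mathcal L$.
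\end{lem}
\begin{pf}
Let $f$ have rank $n$ and assume $g(\ker f)\not\subset\im f$. In suitable bases, $f+\lambda g$ has a square submatrix of size $n+1$ of the form
$$
\begin{pmatrix}1_n+\lambda g_{11}&\lambda g_{12}\\
\lambda g_{21}&\lambda g_{22}\end{pmatrix},\qquad 0\neq g_{22}\in D.
$$
For $0\neq\lambda\in k$, dividing the last column by $\lambda$ gives $F+\lambda G$, where $F,G$ do not depend on $\lambda$ and $F$ is invertible. Eigenspaces of $F^{-1}G$ for distinct eigenvalues in $k$ are independent, so there are only finitely many such eigenvalues. Thus $f+\lambda g$ has rank greater than $n$ for some $\lambda\in k$, a contradiction.
\end{pf}

We use it first to find regular elements. For a domain the following statement is trivial, with $c=1$ and $m_0=0$.

\begin{lem}\label{regular}
If $k$ is infinite, there are $c>0$ and $m_0\ge0$ such that for all $m\ge m_0$, every subspace $W\subset A_m$ of codimension less than $c\,a(m-m_0)$ contains a regular element.
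\end{lem}
\begin{pf}
Write $Q=M_n(D)$ with a division algebra $D$. If $W$ contains no regular element, then an element $f\in W$ of maximal rank is singular. Choose nonzero $p,q\in Q$ with $pf=0=fq$. Lemma~\ref{flanders} gives $pWq=0$, so the codimension of $W$ is at least $\dim pA_mq$.

The left ideals $QpV^j$ increase with $j$, so $QpV^n=QpV^{n+1}$. This left ideal is stable under right multiplication by $A$, and hence by $Q$ in view of the remark in Section~\ref{conv}. Thus $QpV^n=Q$, and in the same way $V^nqQ=Q$. If $v_1,\ldots,v_N$ is a basis of $V^n$ and $m_0:=2nm_1$, it follows that
$$
A_{m-m_0}\rightarrow(pA_mq)^{N^2},\qquad b\mapsto(pv_ibv_jq)_{i,j}
$$
is injective. So $c:=N^{-2}$ has the required property.
\end{pf}

\subsection{Examples}\label{examples}
A filtration is of finite type if $\gr A$ is noetherian on one side, or Koszul, or has a finite Gr\"obner basis \cite{An}. The filtration by degree on a homologically smooth connected graded algebra is also of finite type. The next two examples show the limits of Theorem~\ref{main}.

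\begin{ex}
The noetherian domains of \cite[Theorem~1.1]{RS} are Koszul and have global and Gelfand-Kirillov dimension $4$, but are not Artin-Schelter Gorenstein. So the passage to $Q$ cannot be avoided. The number $d$ can be smaller than the global dimension: \cite[Propositions~7.6 and~7.8]{YZ} give a Koszul Ore domain of global and Gelfand-Kirillov dimension $4$ with $\Htr Q=3$.
\end{ex}

\begin{ex}
The group algebra $A$ of $G=\langle x,y\mid yxy^{-1}=x^2\rangle$ is a homologically smooth Ore domain of exponential growth. The universal cover of the presentation complex is homeomorphic to the product of a trivalent tree and a line, so $H^2(G,kG)$ is infinite-dimensional. By formula (\ref{transport}) below, so is $Q\otimes_A\Ext^2_{A^e}(A,A^e)$ over $Q$. Smoothness and the Ore condition alone therefore do not give the conclusion of Theorem~\ref{main}.
\end{ex}

\section{Bounds on $\Tor$}
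\subsection{Scales and sizes}
We call an integer $r\ge1$ good if
\begin{equation}\label{good}
a(s)\ge(s/r)^\gamma a(r)\quad\mbox{for all integers }1\le s\le r.
\end{equation}
This holds whenever the positive sequence in (\ref{growth}) attains a new minimum at $r$. Hence there are arbitrarily large good integers.

\begin{dfn}
The size at scale $r$ of a nonnegatively graded right $B$-module $M$ is
$$
|M|_r:=\frac1{r\,a(r)}\sum_{x=0}^{r-1}\dim M_x.
$$
\end{dfn}

Size is additive in short exact sequences. For $z\ge0$ and regular $v\in B_w$ we have
\begin{equation}\label{sizes}
|B(-z)|_r\le1,\qquad|(B/vB)(-z)|_r\le w/r.
\end{equation}
The second inequality holds because the sum of the numbers $a(x)-a(x-w)$ telescopes to at most $w$ terms, each at most $a(r)$.

The modules $T_i(M)_x$ may be large even if $M$ has bounded size. However, only a bounded part survives multiplication by a power of $t$ whose exponent is comparable to $r$:

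\begin{thm}\label{bound}
Let $i\ge0$ and $\varepsilon>0$. Consider the maps
\begin{equation}\label{persist}
t^{y-x}:T_i(M)_x\rightarrow T_i(M)_y,\qquad
0\le x<y<r,\quad y-x\ge\varepsilon r,
\end{equation}
for nonnegatively graded right $B$-modules $M$.
\begin{enumerate}
\item[1.] For every $\sigma>0$ there are integers $C,r_0$ such that the image of (\ref{persist}) has length at most $C$ over $Q$ whenever $r\ge r_0$ is good and $|M|_r\le\sigma$.
\item[2.] There are $\delta>0$ and $r_0$ such that (\ref{persist}) is zero whenever $r\ge r_0$ is good and $|M|_r\le\delta$.
\end{enumerate}
\end{thm}

The proof is by induction on $i$. We split $M$ into a submodule with boundedly many generators and a quotient on which (\ref{persist}) vanishes.

\subsection{A covering lemma}
\begin{lem}\label{cover}
Let $k$ be infinite and $c,m_0$ be as in Lemma~\ref{regular}. Let $M$ be a graded right $B$-module, and let $x$, $m\ge m_0$ and $K\ge1$ be integers with
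$$
\dim M_{x+m}<Kc\,a(m-m_0).
$$
Then there are a submodule $M'\subset M$ generated by $K$ elements of $M_x$ and a regular element $u\in B_m$ with $M_xu\subset M'$.
\end{lem}
\begin{pf}
As $h=(h_1,\ldots,h_K)$ runs through $M_x^K$, the maps
$$
\varphi_h:B_m^K\rightarrow M_{x+m},\qquad
(b_1,\ldots,b_K)\mapsto\sum_lh_lb_l
$$
form a vector space. Fix $h$ such that $\varphi_h$ has maximal rank, and put
$$
W:=\{b\in B_m\mid M_xb\subset\im\varphi_h\}.
$$
Apply Lemma~\ref{flanders} with $D=k$ and $g=\varphi_{h'}$, where $h'$ has only one nonzero entry. This shows $\ker\varphi_h\subset W^K$. The codimension of $W$ in $B_m$ is therefore at most $\dim M_{x+m}/K$. By Lemma~\ref{regular}, $W$ contains a regular element $u$, and we take $M':=\sum_lh_lB$.
\end{pf}

\subsection{Modules annihilated in one degree}
The point of Lemma~\ref{cover} is that a single element $u$ works for all of $M_x$. This allows us to resolve $M/M'$ by cyclic modules from a fixed finite list, however many generators it has.

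\begin{lem}\label{annihilated}
Let $0\le x_0\le x$ and $i,e\ge0$ be integers and $u\in B$ be homogeneous. For $x_0\le z\le x$ put $G_z:=(B/B_{x-z}uB)(-z)$, and assume
\begin{equation}\label{cyclic}
t^eT_j(G_z)_{x+je}=0\quad\mbox{for all }z\mbox{ and }0\le j\le i.
\end{equation}
If $N$ is a graded right $B$-module that vanishes in degrees below $x_0$ and satisfies $N_xu=0$, then $t^{(i+1)e}T_i(N)_x=0$.
\end{lem}
\begin{pf}
Let $\mathcal N$ be the class of all such $N$. It contains the $G_z$ and is closed under direct sums and submodules. We prove $t^{(j+1)e}T_j(N)_x=0$ for all $N\in\mathcal N$ by induction on $j\le i$, starting from $T_{-1}=0$.

An element $n\in N_z$ with $x_0\le z\le x$ satisfies $nB_{x-z}u\subset N_xu=0$, and so defines a morphism $G_z\rightarrow N$. Hence some direct sum $G$ of modules $G_z$ has a morphism to $N$ that is surjective in degrees up to $x$. By Lemma~\ref{window} we may replace $N$ by the image of $G$. The kernel $N'$ lies in $\mathcal N$, and
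$$
T_j(G)\rightarrow T_j(N)\rightarrow T_{j-1}(N')
$$
is exact. Let $\xi\in T_j(N)_x$. By induction, $t^{je}\xi$ maps to zero in $T_{j-1}(N')$, so it comes from $T_j(G)_{x+je}$. By (\ref{cyclic}) it is annihilated by $t^e$.
\end{pf}

\subsection{The proof of Theorem~\ref{bound}}
We may assume that $k$ is infinite. Indeed, let $k'$ be the field of rational functions in one variable over $k$. The prime noetherian ring $Q\otimes k'$ is an Ore localisation of $A\otimes k'$, so $A\otimes k'$ is an order in a simple artinian ring $Q'\supset Q$. It satisfies our hypotheses over $k'$, with the same function $a$. Passing from $M$ to $M\otimes k'$ preserves sizes and replaces $T_i(M)$ by $T_i(M)\otimes_QQ'$. The functor $\cdot\otimes_QQ'$ is exact and does not decrease lengths.

For fixed $i$ and $\varepsilon$, part 1.~implies part 2. To see this, take the constant $C$ for $\sigma=1$ and put $\delta:=1/(C+1)$. If $|M|_r\le\delta$, then $M^{C+1}$ has size at most $1$. So the direct sum of $C+1$ copies of the image of (\ref{persist}) has length at most $C$, and the image is zero.

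Now assume both parts for all $j<i$ and all $\varepsilon$. Given $\varepsilon$ and $\sigma$, we prove part 1.~for $i$. Put
$$
\varepsilon':=\varepsilon/(i+3),\qquad e:=\lceil\varepsilon'r\rceil.
$$
Choose $0<\delta\le\min(\varepsilon',1)$ such that part 2.~holds with $\varepsilon'$ and $\delta$ for all $j<i$. Then choose an integer
$$
K>c^{-1}\sigma(8/\delta)^{\gamma+1}.
$$
The numbers $\varepsilon',\delta,K$ do not depend on $r,M,x,y$. Take $r$ good and so large that
$$
(i+2)e\le\varepsilon r,\qquad\delta r/8\ge\max(1,m_0,\ell_i),
$$
and that the finitely many instances of the induction hypothesis used below apply. Let $|M|_r\le\sigma$, let $x,y$ be as in (\ref{persist}), and put $x_0:=\max(0,x-\ell_i)$. By Lemma~\ref{window} it suffices to prove the bound for the submodule $M_{\ge x_0}$. So we assume that $M$ vanishes in degrees below $x_0$.

\medskip
\emph{Step 1: the submodule.}
There are at least $\delta r/8$ integers $m$ in $[\delta r/4,\delta r/2]$, and all of them satisfy $x+m<r$. For one of them we therefore have
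$$
\dim M_{x+m}\le(8/\delta)\,\sigma\,a(r).
$$
Since $m-m_0\ge\delta r/8$, inequality (\ref{good}) gives $a(m-m_0)\ge(\delta/8)^\gamma a(r)$. By the choice of $K$, Lemma~\ref{cover} applies. We obtain a regular $u\in B_m$ and exact sequences
\begin{equation}\label{split}
0\rightarrow M'\rightarrow M\rightarrow N\rightarrow0,\qquad
0\rightarrow Z\rightarrow B(-x)^K\rightarrow M'\rightarrow0
\end{equation}
with $N_xu=0$.

\medskip
\emph{Step 2: the quotient.}
We verify (\ref{cyclic}). For $x_0\le z\le x$, the element $v:=t^{x-z}u$ is regular, lies in $B_{x-z}u$, and has degree at most $\ell_i+m\le\delta r$. With $F_z:=(B/vB)(-z)$ we get an exact sequence
$$
0\rightarrow L_z\rightarrow F_z\rightarrow G_z\rightarrow0,
$$
and $|L_z|_r\le|F_z|_r\le\delta$ by (\ref{sizes}). Left multiplication by $v$ is injective on $Q[t]$ and has image $t^{x-z+m}Q[t]$. Hence $T_j(F_z)=0$ for $j>0$, and $T_0(F_z)$ vanishes in all degrees from $x+m$ on.

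Since $m\le e$, the quotient $T_0(G_z)$ of $T_0(F_z)$ vanishes in degree $x+e$. This is (\ref{cyclic}) for $j=0$. For $1\le j\le i$, the module $T_j(G_z)$ embeds in $T_{j-1}(L_z)$. As $x+(j+1)e\le y<r$ and $e\ge\varepsilon'r$, part 2.~for $j-1$ gives (\ref{cyclic}) in this case too. Lemma~\ref{annihilated} now yields
$$
t^{(i+1)e}T_i(N)_x=0.
$$

\medskip
\emph{Step 3: the bound.}
Put $x':=x+(i+1)e$, so that $y-x'\ge e\ge\varepsilon'r$. By Step~2 and the first sequence in (\ref{split}), $t^{(i+1)e}T_i(M)_x$ lies in the image of $T_i(M')_{x'}$. It therefore suffices to bound the length of the image of
$$
t^{y-x'}:T_i(M')_{x'}\rightarrow T_i(M')_y.
$$
If $i=0$, the source is a quotient of $Q^K$. If $i>0$, the second sequence in (\ref{split}) embeds $T_i(M')$ in $T_{i-1}(Z)$, and $|Z|_r\le K$. The constant given by part 1.~for $i-1$, $\varepsilon'$ and size $K$ is then a bound. This completes the induction.\hfill$\Box$

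\section{Duality and the proof of Theorem~\ref{main}}
\subsection{Finiteness}
Applied to graded duals, Theorem~\ref{bound} becomes a statement about Hochschild cohomology.

\begin{thm}\label{finite}
For every $i$, the left $Q$-module $H^i(A,A\otimes Q)$ has finite length, and the natural map
$$
H^i(A,A\otimes Q)\rightarrow H^i(A,Q\otimes Q)=\Omega^i
$$
is bijective.
\end{thm}
\begin{pf}
Let $L$ be a graded left $B$-module with finite-dimensional components, and put $\bar L:=L/(t-1)L$. Its graded dual $L^\circ$, with $L^\circ_{-s}=\Hom_k(L_s,k)$, is a right $B$-module. Let $X^i(L)$ be the $i$-th cohomology of the complex
$$
\Hom_{B\otimes Q^\op}(B\otimes E_\bullet\otimes Q,L\otimes Q)
=\Hom_k(E_\bullet,L\otimes Q)
$$
of graded left $Q[t]$-modules. Evaluation identifies the degree $s$ part of this complex with the $Q$-dual of $(L^\circ\otimes E_\bullet\otimes Q)_{-s}$. As $Q$ is semisimple, we get isomorphisms
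\begin{equation}\label{dual}
X^i(L)_s\simeq\Hom_{Q^\op}(T_i(L^\circ)_{-s},Q)
\end{equation}
compatible with $t$. Taking the direct limit over $s$ along $t$ amounts to setting $t=1$. By (\ref{diag}) this gives
\begin{equation}\label{limit}
\varinjlim_sX^i(L)_s=H^i(A,\bar L\otimes Q).
\end{equation}

Let $r$ be good and large, and put
$$
M:=(L^\circ(-r))_{\ge0},\qquad s:=\lfloor r/4\rfloor,\qquad
x:=r-2s,\qquad y:=r-s.
$$
Then $\dim M_z=\dim L_{r-z}$ for $z\ge0$, and we have $y-x\ge r/5$ and $x\ge\ell_i$. By Lemma~\ref{window} and (\ref{dual}), the map
\begin{equation}\label{double}
t^s:X^i(L)_s\rightarrow X^i(L)_{2s}
\end{equation}
is the $Q$-dual of (\ref{persist}). So the two maps have images of the same length.

For $L=B$ we have $|M|_r\le1$. By Theorem~\ref{bound}, part 1., the image of (\ref{double}) has length at most a constant $C$ for arbitrarily large $s$. The same then holds for the image of $X^i(B)_s$ in the limit (\ref{limit}). These images form an increasing chain with union $H^i(A,A\otimes Q)$, which consequently has length at most $C$.

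Next let $u=u_0t^m$ be regular and $L=B/Bu$. Then $|M|_r\le m/r$, as in (\ref{sizes}). By Theorem~\ref{bound}, part 2., the map (\ref{double}) is zero for arbitrarily large $s$. Thus
$$
H^i(A,(A/Au_0)\otimes Q)=0\quad\mbox{for all }i.
$$
The long exact sequence shows that $u_0$ acts bijectively on $H^i(A,A\otimes Q)$ through the inner right action. Since $u_0$ is an arbitrary regular element,
$$
H^i(A,A\otimes Q)\simeq H^i(A,A\otimes Q)\otimes_AQ\simeq H^i(A,Q\otimes Q).
$$
The last isomorphism uses (\ref{diag}) and the flatness of $Q$ over $A$.
\end{pf}

For the same reason, $H^i(A,A\otimes Q)=Q\otimes_A\Ext^i_{A^e}(A,A^e)$. Our hypotheses also hold for $A^\op$. Hence Theorem~\ref{finite} proves part 1.~of Theorem~\ref{main}, and shows that each $\Omega^i$ has finite length both as a left and as a right $Q$-module.

\subsection{Concentration and invertibility}
Put $U:=Q^e$. We regard both left and right $U$-modules as $Q$-bimodules, using $U\simeq U^\op$. Since $Q$ is semisimple, $L\otimes N$ is a projective bimodule for every left $Q$-module $L$ and right $Q$-module $N$. So tensoring over $Q$ with a bimodule, from either side, is exact and preserves projective bimodules.

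For bimodules $Y,Z$, let $\Hom_Q(Y,Z)$ be the bimodule of left linear maps, with $(pfq)(y)=f(yp)q$. The usual adjunction, applied to a projective resolution of a bimodule $M$, gives
\begin{equation}\label{adj}
\Ext^i_U(Y\otimes_QM,Z)\simeq\Ext^i_U(M,\Hom_Q(Y,Z)).
\end{equation}
The first part of the next lemma is a case of \cite[Lemma~4.2]{LT} when $Q$ is a division algebra. The second adapts an argument from the theory of complete resolutions for groups, cf.~\cite{CK}.

\begin{lem}\label{formal}
Let $Y$ be a $Q$-bimodule.
\begin{enumerate}
\item[1.] If $Y$ has finite length as a left $Q$-module and $Y^*:=\Hom_Q(Y,Q)$, then $\Ext^i_U(Y,U)\simeq\Omega^i\otimes_QY^*$ as bimodules.
\item[2.] If $Y$ contains $Q$ as a subbimodule and has projective dimension at most $n$ over $U$, then $\Htr Q\le n$.
\end{enumerate}
\end{lem}
\begin{pf}
In 1.~we have $\Hom_Q(Y,Q\otimes Q)=Y^*\otimes Q$. By (\ref{adj}) with $M=Q$,
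$$
\Ext^i_U(Y,U)\simeq H^i(Q,Y^*\otimes Q)\simeq\Omega^i\otimes_QY^*,
$$
where the last step uses the finitely generated free resolution of $Q$. These isomorphisms respect the inner actions.

In 2., restriction $\Hom_Q(Y,U)\rightarrow\Hom_Q(Q,U)=U$ is a surjection of bimodules, and it splits because $U$ is free. By (\ref{adj}), $\Ext^i_U(M,U)$ is a direct summand of $\Ext^i_U(Y\otimes_QM,U)$ for every bimodule $M$. The latter vanishes for $i>n$, since $Y\otimes_QM$ has projective dimension at most $n$.
\end{pf}

For example, $\Htr Q$ is finite whenever $Q$ is a subalgebra of an algebra $Y$ of finite projective dimension over $Y^e$, because $Y^e$ is projective over $U$. We also need the standard biduality:

\begin{lem}\label{bidual}
Let $\Lambda$ be a ring of finite injective dimension as a right module over itself. Let $P\rightarrow N$ be a resolution of a left module by finitely generated projectives, and put $P^\vee:=\Hom_\Lambda(P,\Lambda)$. Then the cohomology of $\mathrm{RHom}_{\Lambda^\op}(P^\vee,\Lambda)$ is $N$, placed in degree zero. In particular, $N\neq0$ implies $\Ext^\bullet_\Lambda(N,\Lambda)\neq0$.
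\end{lem}
\begin{pf}
Let $\Lambda\rightarrow I$ be a bounded injective resolution. The complex of morphisms from any complex of projectives to a bounded acyclic complex is acyclic. Hence $P=\Hom_{\Lambda^\op}(P^\vee,\Lambda)\rightarrow\Hom_{\Lambda^\op}(P^\vee,I)$ is a quasi-isomorphism. The induced map on cohomology is left $\Lambda$-linear by naturality.
\end{pf}

We now prove part 2.~of Theorem~\ref{main}. Let $P:=Q\otimes E_\bullet\otimes Q$, so that $\Omega^i=H^i(P^\vee)$. If $\Htr Q<\infty$, then some $\Omega^i$ is nonzero by Lemma~\ref{bidual}. It remains to show that if $d$ is the least integer with $\Omega:=\Omega^d\neq0$, then $\Htr Q=d$ and (\ref{rigid}) holds.

The cokernel $Y$ of $P^\vee_{d-1}\rightarrow P^\vee_d$ contains $\Omega$. It has the free resolution $0\rightarrow P_0^\vee\rightarrow\ldots\rightarrow P_d^\vee$. Put $\Omega':=\Hom_{Q^\op}(\Omega,Q)$. Since $\Omega$ is nonzero and finitely generated as a right module, its left action gives an embedding of bimodules
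$$
Q\rightarrow\mathrm{End}_{Q^\op}(\Omega)\simeq
\Omega\otimes_Q\Omega'\subset Y\otimes_Q\Omega'.
$$
The last bimodule has projective dimension at most $d$. Lemma~\ref{formal} thus gives $\Htr Q\le d$. Hence $\Omega^i=0$ for $i\neq d$, and $\Htr Q=d$.

The complex $P^\vee$ is now quasi-isomorphic to $\Omega$ placed in degree $d$. By Lemmas~\ref{bidual} and~\ref{formal},
$$
Q\simeq\Ext^d_U(\Omega,U)\simeq\Omega\otimes_Q\Omega^*.
$$
Write $Q=M_n(D)$. Morita equivalence identifies $Q$-bimodules with $D$-bimodules and respects tensor products. Both the left and the right dimension of $D$-bimodules are multiplicative under $\otimes_D$. So $\Omega$ corresponds to a bimodule that is one-dimensional on both sides, that is, to $D_\nu$ for an automorphism $\nu$. Extending $\nu$ entrywise to $Q$ we obtain $\Omega\simeq Q_\nu$.

\medskip
For part 3., note that (\ref{diag}) can be truncated to a finite resolution $P'$ of $A$ by finitely generated projective bimodules. Localising $P'$ shows that $Q$ is perfect over $U$. Lemma~\ref{formal} with $Y=Q$ gives $\Htr Q<\infty$, so $Q$ is twisted Calabi-Yau by part 2.

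Put $\Lambda:=A\otimes Q^\op$, so that $A$-$Q$-bimodules are left $\Lambda$-modules. By Theorem~\ref{finite}, the bounded complex $\Hom_{A^e}(P',A\otimes Q)$ of projective right $\Lambda$-modules has cohomology $\Omega$ in degree $d$ and none elsewhere. Its tensor product over $\Lambda$ with $M$ is $\Hom_{A^e}(P',M)$, whence
$$
H^m(A,M)\simeq\Tor^\Lambda_{d-m}(\Omega,M).
$$
The right hand side can also be computed from the projective resolution $\Omega\otimes_AP'$ of the $Q$-$A$-bimodule $\Omega$, which gives $H_{d-m}(A,M\otimes_Q\Omega)$. This proves Theorem~\ref{main}.\hfill$\Box$

\medskip
In the situation of part 3., the $\times_Q$-Hopf algebra $Q^e$ satisfies all hypotheses of \cite[Theorem~1]{KK}. Those concerning projectivity and $\Tor$ over $Q$ are automatic, as $Q$ is semisimple. So for $Q$-bimodules, duality is realised by the cap product with a fundamental class in $H_d(Q,Q_\nu)$.

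\subsection{Prime factors}
We prove Corollary~\ref{factors}. By Stephenson and Zhang \cite{SZ}, a noetherian connected graded algebra of finite global dimension has finite Gelfand-Kirillov dimension. If $A$ is a prime factor of $R$ with the induced filtration, then $\gr A$ is a factor of $\gr R$. So $A$ is noetherian and satisfies the hypotheses of Theorem~\ref{main}. The resolution (\ref{diag}) for $R$ has finite length, and for $A=R$ part 3.~of the theorem applies.

In general we have to show that some $\Omega^i$ is nonzero. Tensor the resolution of $R$ with $Q$ on both sides. The result is a bounded complex $F$ of finitely generated free $U$-modules with
$$
H_j(F)=\Tor_j^R(Q,Q)=\Tor_j^R(Q,A)\otimes_AQ.
$$
Since $R$ is noetherian, $\Tor_j^R(Q,A)$ has finite length as a left $Q$-module. By the remark in Section~\ref{conv}, its quotient by the right $A$-torsion is a $Q$-bimodule. That quotient therefore equals $H_j(F)$, which thus has finite length on the left.

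Suppose that all $\Omega^i$ vanish. Then $\Ext^\bullet_U(H_j(F),U)=0$ for all $j$ by Lemma~\ref{formal}, and so $F^\vee$ is acyclic. As a bounded acyclic complex of projectives it is contractible, and then so is $F\simeq F^{\vee\vee}$. This contradicts $H_0(F)=Q\otimes_AQ=Q$.\hfill$\Box$

\subsection{Quantum homogeneous spaces}
We prove Corollary~\ref{coideal}. Let $H\subset D$ with a division algebra $D$. Then $A$ is an Ore domain and $Q\subset D$. Write $S$ for the antipode and $b_{(1)}\otimes b_{(2)}\in A\otimes H$ for the coproduct of $b\in A$. The familiar untwisting argument, cf.~\cite{BZ,Kr}, gives an isomorphism of left $D$-vector spaces
\begin{equation}\label{transport}
D\otimes_QH^i(A,A\otimes Q)\simeq D\otimes\Ext^i_A(k,A).
\end{equation}
We include the details, which only use that $A$ has a resolution by finitely generated free bimodules.

For a left $A$-module $N$, let $\Phi(N)$ be the $A$-$D$-bimodule $N\otimes D$ with left action $b(n\otimes q):=b_{(1)}n\otimes b_{(2)}q$. Then $\Phi$ is exact and $\Phi(k)=D$. Also $\Phi(A)$ is free of rank one, because $b\otimes q\mapsto b_{(1)}\otimes b_{(2)}q$ has inverse $b\otimes q\mapsto b_{(1)}\otimes S(b_{(2)})q$. The right adjoint of $\Phi$ sends a bimodule $Y$ to the module $Y^{\mathrm{ad}}$ with action $b\cdot y:=b_{(1)}yS(b_{(2)})$. Applying $\Phi$ to a free resolution of $k$ we find
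$$
H^i(A,Y)\simeq\Ext^i_{A\otimes D^\op}(D,Y)\simeq\Ext^i_A(k,Y^{\mathrm{ad}}).
$$
For $Y=A\otimes D$, the map $b\otimes q\mapsto b_{(1)}\otimes qS(b_{(2)})$ is an isomorphism from the free $A$-module $A\otimes D$ onto $Y^{\mathrm{ad}}$. Its inverse is $b\otimes q\mapsto b_{(1)}\otimes qS^2(b_{(2)})$, and it commutes with left multiplication on the factor $D$. Since $k$ has a resolution by finitely generated free $A$-modules, (\ref{transport}) follows.

By Theorem~\ref{finite} we conclude that $\dim_k\Ext^i_A(k,A)$ is the left dimension of $\Omega^i$ over $Q$. The same argument for $A^\op\subset H^\op$ identifies $\dim_k\Ext^i_{A^\op}(k,A)$ with its right dimension. Some of these numbers are nonzero by Lemma~\ref{bidual}, so the claim follows from part 2.~of Theorem~\ref{main}.\hfill$\Box$

\subsection{Left and right dimensions \cite{LT}}
Lauritzen and Thomsen prove the following in \cite[Theorem~7.3 and Proposition~3.3]{LT}. Let $Q$ be a division algebra that has a resolution by finitely generated projective bimodules, and suppose that some $\Ext^i_{Q^e}(Q,Q^e)$ is nonzero and finite-dimensional on both sides. Then the left and right dimensions of $Q$ over a division subring agree as soon as one of them is finite. In the situation of Corollary~\ref{artin}, the resolution was constructed in Section~\ref{rees}, and (\ref{rigid}) supplies the second hypothesis. This proves the corollary.\hfill$\Box$

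\end{document}
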